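\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\z}{\bm{z}}
\newcommand{\sigmab}{\bm{\sigma}}
\newcommand{\CLE}{\operatorname{CLE}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Partition functions of LQG weighted by CLE nesting statistics]{Exact partition functions of Liouville quantum gravity weighted by conformal loop ensemble nesting statistics}
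\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holden and Lehmkuehler constructed Liouville quantum gravity (LQG) disks with $n$ marked points in which each loop of a conformal loop ensemble $\CLE_\kappa$ carries the weight $e^{\sigma_B}$, where $B$ is the set of marked points that it surrounds. They computed the partition function for $n\le1$, found a recursion for $n\ge2$, and asked for which parameters it is finite. We answer this question and solve the recursion. For $n\ge2$ the partition function is finite if and only if the cosmological constant is positive and $e^{\sigma_B}\le 1/|\cos(4\pi/\kappa)|$ for every $B$ with at least two elements. It is then a linear combination of $n-1$ modified Bessel functions, whose coefficients are polynomials given by a finite sum over trees. Both results hold for every $\kappa\in(8/3,8)$. This includes $\kappa=4$, where we first define the model on the critical LQG disk and compute its one-point function.
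\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Liouville quantum gravity (LQG) disk together with an independent conformal loop ensemble (CLE) is the continuum model for a random planar map carrying a loop $O(n)$ configuration. Miller, Sheffield and Werner \cite{MSW1,MSW2} showed that the loops cut the disk into smaller LQG disks which are independent given their boundary lengths. Many exact computations for CLE and LQG rest on this property.

Holden and Lehmkuehler \cite{HL} added marked points to this picture, and gave each loop a weight that depends on the marked points it surrounds. They computed the total mass of the resulting measure when there is at most one point. For more points they expressed it as an infinite series of expectations for a jump process. The measure can be normalized only when this series converges, and they posed the identification of the parameters for which it does as an open problem.

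In this paper we solve that problem and evaluate the partition function for any number of points. We recall the model in Section \ref{sec:model}, state the results in Section \ref{sec:results} and compare them with earlier work in Section \ref{sec:earlier}.

\subsection{Parameters and the weighted disk}\label{sec:model}

The following definition fixes our parameters. It is a reparametrization of \cite[Definition 1.1]{HL}.

\begin{defn}\label{def:params}
Let $\kappa\in(8/3,8)$, $\gamma=\sqrt\kappa\wedge 4/\sqrt\kappa$, $Q=\gamma/2+2/\gamma$, and
\[
\nu=4/\kappa\in(1/2,3/2),\qquad \sigma_c=-\log(-\cos(\pi\nu)).
\]
For finite $A\subseteq\N$, let $\mathfrak S^A_\kappa$ be the set of real families $\sigmab=(\sigma_B\colon B\subseteq A)$ with $\sigma_\emptyset=0$ and $\sigma_i<\sigma_c$ for $i\in A$. (In subscripts we write $i$ for $\{i\}$.) Put $t_B=e^{\sigma_B-\sigma_c}$, and when $t_B\le1$ define $a_B\in[0,1/2)$ by
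\[
\cos(\pi a_B)=t_B .
\]
For $i\in A$ we have $a_i\in(0,1/2)$, and we set $\alpha_i=Q-\sqrt\kappa\,a_i/2$ and $\rho_i=\alpha_iQ-\alpha_i^2/2-2$. For a cosmological constant $\Lambda\ge0$ let
\[
\xi=2\Big(\frac{\Lambda}{4\sin(\pi\gamma^2/4)}\Big)^{(\kappa/8)\vee(1/2)}\quad\text{if }\kappa\ne4,\qquad \xi=c_*\sqrt\Lambda\quad\text{if }\kappa=4,
\]
where $c_*$ is the constant in Theorem \ref{thm:critical}.
\end{defn}

Take a nested $\CLE_\kappa$ in $\D$ and distinct points $\z=(z_i\colon i\in A)$. Let $N_B$ be the number of loops that surround $z_i$ for $i\in B$ and no other marked point, and let $\eta_i$ be the outermost loop that surrounds only $z_i$. Write $\eta^o$ for the set surrounded by $\eta$ and $R$ for the conformal radius. The renormalized weight of \cite[Theorem 1.2]{HL} is
\begin{equation}\label{eq:Phi}
\Phi^{\sigmab}(\z)=\E\Big(\prod_{i\in A}e^{\sigma_i}R(z_i,\eta_i^o)^{\rho_i}\prod_{\#B\ge2}e^{\sigma_BN_B}\Big).
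\end{equation}
Suppose first that $\kappa\le4$ and that all $\alpha_i<2$. Let $h$ be an embedding in $\D$ of the $\gamma$-LQG disk with boundary length $\ell$, with area measure $\mu_h$ and $\alpha$-LQG measures $\mu_h^\alpha$. The \emph{weight} and the \emph{partition function} are
\begin{equation}\label{eq:W}
W^{\sigmab}_{\Lambda,\ell}=\E\Big(e^{-\Lambda\mu_h(\D)}\int_{\D^A}\Phi^{\sigmab}(\z)\prod_{i\in A}\mu_h^{\alpha_i}(dz_i)\Big),\qquad Z^{\sigmab}_{\Lambda,\ell}=\ell^{-1-\nu}\,W^{\sigmab}_{\Lambda,\ell}.
\end{equation}
For general $\alpha_i<Q$, the measures $\mu_h^{\alpha_i}$ are replaced by insertions in the Liouville field \cite[Definitions 8.1 and 8.5]{HL}. For $\kappa>4$, the disk is replaced by the generalized disk \cite[Definition 8.7]{HL}. The value $\kappa=4$ is excluded in \cite{HL}. There $\alpha_i=2-a_i<2$, and we take \eqref{eq:W}, with the critical LQG disk of \cite{AHPS,AG}, as the definition.

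Let $K_s$ be the modified Bessel function of the second kind, and $\bar K_s(x)=2(x/2)^sK_s(x)/\Gamma(s)$ with $\bar K_s(0)=1$. For $\kappa\ne4$, the weights with no point and with one point are \cite[Theorem 1.8]{HL}
\begin{equation}\label{eq:01}
W^{-}_{\Lambda,\ell}=\bar K_\nu(\xi\ell),\qquad W^{\sigma_i}_{\Lambda,\ell}=W^{\sigma_i}_{0,1}\,\ell^{1+\nu-a_i}\,\bar K_{a_i}(\xi\ell),\qquad W^{\sigma_i}_{0,1}\in(0,\infty).
\end{equation}
The constant $W^{\sigma_i}_{0,1}$ only reflects how the $i$th insertion is normalized.

\subsection{Main results on finiteness and on the partition functions}\label{sec:results}

The parameters $(\sigmab,\Lambda)$ are called \emph{admissible} if $Z^{\sigmab}_{\Lambda,1}<\infty$. By \eqref{eq:01} this always holds when $\#A\le1$.

\begin{thm}\label{thm:finite}
Let $\kappa\in(8/3,8)$, $\#A\ge2$, $\sigmab\in\mathfrak S^A_\kappa$, $\Lambda\ge0$ and $\ell>0$. Then $Z^{\sigmab}_{\Lambda,\ell}<\infty$ if and only if
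\[
\Lambda>0\qquad\text{and}\qquad \sigma_B\le\sigma_c\ \text{ for all }B\subseteq A\text{ with }\#B\ge2 .
\]
\end{thm}

For comparison, \cite[Theorem 1.11]{HL} shows that $\Lambda>0$ is necessary, that admissibility then holds if $\sigma_B<\sigma_i$ whenever $i\in B$ and $\#B\ge2$, and that it fails if one $\sigma_B$ exceeds an unspecified value depending on the other parameters. Theorem \ref{thm:finite} says that the thresholds do not interact, and that they are themselves admissible. In the language of the $O(n)$ model a loop of type $B$ has weight $2t_B$, and the condition is that this weight is at most $2$.

The formula for the partition function has three ingredients.

\smallskip\noindent\emph{Vertices.} Let $L_s(q)={}_2F_1(\frac12+s,\frac12-s;1;\frac{1-q}2)$ be the Legendre function of degree $s-1/2$, and let $q(\lambda)$ be the solution near $q(0)=1$ of $\int_1^{q(\lambda)}L_\nu(q)\,dq=\lambda$. For $k\ge2$ set
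\begin{equation}\label{eq:V}
V_k(s_0,\dots,s_k)=(-\partial_\lambda)^{k-2}\Big[q'(\lambda)\prod_{j=0}^kL_{s_j}(q(\lambda))\Big]\Big|_{\lambda=0}.
\end{equation}
This is a polynomial in $\nu^2,s_0^2,\dots,s_k^2$ with rational coefficients, of degree $k-2$ in $s_0^2$. For example, $V_2=1$ and $V_3=\frac12(\nu^2+\frac34-\sum_{j=0}^3s_j^2)$.

\smallskip\noindent\emph{Edges.} Let $\mathrm B_m$ be the Bernoulli polynomials. Define a linear functional $\cL_a$ on even polynomials in $s$ by
\begin{equation}\label{eq:La}
\cL_a[s^{2j}]=\frac{2^{2j+1}}{j+1}\big(\mathrm B_{2j+2}(a/2)-\mathrm B_{2j+2}(1/4)\big),\qquad j\in\N_0 .
\end{equation}
For example, $\cL_a[1]=\frac12((1-a)^2-\frac14)$.

\smallskip\noindent\emph{Trees.} A \emph{nesting tree} on $A$ is a family $\mathfrak t$ of non-empty subsets of $A$ which contains $A$ and all singletons, and in which any two sets are nested or disjoint. If $B\in\mathfrak t$ and $\#B\ge2$, the maximal proper subsets of $B$ in $\mathfrak t$ form a partition $B_1,\dots,B_k$ of $B$ with $k\ge2$. Attach a variable $s_B$ to each $B\in\mathfrak t$ and form the product of $V_k(s_B,s_{B_1},\dots,s_{B_k})$ over all $B\in\mathfrak t$ with $\#B\ge2$. Set $s_i=a_i$ for $i\in A$ and $s_A=s$. Then apply $\cL_{a_B}$ in the variable $s_B$ for every other $B\in\mathfrak t$. We call $P_A(s)$ the sum of the results over all nesting trees on $A$. It is an even polynomial of degree at most $2(\#A-2)$.

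\begin{thm}\label{thm:formula}
Let $\kappa\in(8/3,8)$ and $n=\#A\ge2$, and suppose that $(\sigmab,\Lambda)$ satisfies the condition in Theorem \ref{thm:finite}. Define $c_1,\dots,c_{n-1}$ by
\begin{equation}\label{eq:newton}
P_A(s)=\sum_{m=1}^{n-1}c_m\prod_{j=1}^{m-1}\frac{(2j-a_A)^2-s^2}{2j}.
\end{equation}
Then for all $\ell>0$, with $w_i=2^{\nu-a_i}\Gamma(\nu)W^{\sigma_i}_{0,1}/\Gamma(a_i)$,
\begin{equation}\label{eq:main}
Z^{\sigmab}_{\Lambda,\ell}=\frac{2^{1-\nu}\xi^{1+\nu}}{\Gamma(\nu)}\Big(\prod_{i\in A}\frac{w_i}{\xi^{1+\nu-a_i}}\Big)\sum_{m=1}^{n-1}c_m\,(\xi\ell)^m\,K_{m-a_A}(\xi\ell).
\end{equation}
The $c_m$ are polynomials in $\nu^2$ and $(a_B\colon\emptyset\ne B\subseteq A)$ with rational coefficients, and $c_{n-1}=1$.
\end{thm}

\begin{remark}
For two points the sum in \eqref{eq:main} is $\xi\ell K_{1-a_A}(\xi\ell)$. For three points $c_2=1$ and
\[
c_1=\frac12\Big(\nu^2-(2-a_A)^2-\sum_ia_i^2+\sum_{i<j}(1-a_{\{i,j\}})^2\Big).
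\]
As a check, take $\sigmab=0$ and $\kappa<4$, so that every $a_B$ equals $\nu-1$. Then $c_1=0$, in agreement with $W^{\sigmab}_{\Lambda,\ell}=(-\partial_\Lambda)^3\bar K_\nu(\xi\ell)$. Note also that the jump rates of the exploration process in \cite[Theorem 1.4]{HL} are ratios of partition functions, so \eqref{eq:main} makes them explicit for all admissible parameters.
\end{remark}

For admissible parameters, normalize the measure on marked surfaces and decorate it with the weighted CLE of \cite[Definition 1.3]{HL}. Call the resulting probability measure $\P^{\sigmab}_{\Lambda,\ell}$. The next statement shows what happens at the threshold: $N_B$ stays finite, but its mean becomes infinite.

\begin{cor}\label{cor:tail}
In the setting of Theorem \ref{thm:formula}, let $B\subseteq A$ with $\#B\ge2$. There is $C\in(0,\infty)$, depending on all the parameters, such that
\[
\P^{\sigmab}_{\Lambda,\ell}(N_B=N)\sim C\,e^{-(\sigma_c-\sigma_B)N}N^{-3/2}\qquad\text{as }N\to\infty .
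\]
\end{cor}

To include $\kappa=4$ in these results we prove the critical counterpart of \eqref{eq:01}.

\begin{thm}\label{thm:critical}
Let $\kappa=4$. There is $c_*\in(0,\infty)$, depending only on the normalization of the critical length and area measures, such that \eqref{eq:01} holds with $\xi=c_*\sqrt\Lambda$.
\end{thm}

We now describe the proof. The recursion in \cite{HL} follows a percolation interface. We cut along all outermost loops at once instead. The lengths of these loops are the jumps of a stable process, so the piece of surface outside $k$ chosen loops has an explicit weight, which depends only on its total boundary length. For $k=1$ this weight is the kernel of an integral operator $T$ of norm one, and $N$ nested loops of type $B$ contribute $(t_BT)^N$. For $k\ge2$ it is a polynomial times an exponential. The Kontorovich--Lebedev transform diagonalizes $T$, and it shows that the resolvent of $T$ maps such functions to finite sums of Bessel functions.

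\subsection{Relationships with earlier work}\label{sec:earlier}

The pieces from which the surface is glued have been studied before. Ang, Cai, Sun and Wu \cite{ACSW1,ACSW2} computed the weights of the quantum annulus and the quantum pair of pants, which are the cases $k=1,2$ above. The closest work is by Sun, Wu and Xu \cite{SWX}, who treat every $k$ for $\kappa\in(8/3,4)$. They derive the string equation for $q(\lambda)$ from a stable process, and identify the polynomials $V_k$ with integrated LQG/CLE observables. These observables are restricted to the event that no loop separates two or more marked points from two or more others. In our terms this is a tree with a single inner vertex. Lemmas \ref{lem:levy} and \ref{lem:string} below amount to their area formula, in a form valid for all $\kappa$, and we include a short proof. The $V_k$ are, up to normalization, the deformed Weil--Petersson volumes of \cite{MT}, and formulas of this type go back to \cite{AJM,MSS}.

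For two points, the physics letter \cite{CJSW} writes the sum over the loops around both points as a spectral integral with denominator $\cosh(\pi p)-t_A$. This is the spectral form of the case $n=2$ of \eqref{eq:main}. Expansions over trees with such propagators are the Feynman rules of Kostov's loop gas \cite{Kos,KP}, which were obtained by non-rigorous methods. For random planar maps, generating series with a fixed nesting graph are analyzed in \cite{BGF}. The diagonalization of $T$ is classical, see \cite{Ros}.

What is new here is the complete set of admissible parameters, the closed formula for arbitrary $n$ and $\sigmab$, and their validity in the simple, non-simple and critical regimes. We do not compute the function $\Phi^{\sigmab}$ itself, and we do not address the scaling limit conjectures in \cite[Section 2]{HL}.

\subsection{Outline}

Section \ref{sec:levy} contains a computation for stable processes and Section \ref{sec:operator} studies the operator $T$. Neither uses LQG or CLE. Section \ref{sec:background} states the results on CLE decorated disks that we import. In Section \ref{sec:proofs} we prove Theorems \ref{thm:finite} and \ref{thm:formula} and Corollary \ref{cor:tail}. In Section \ref{sec:critical} we prove Theorem \ref{thm:critical} and supply the remaining inputs for $\kappa=4$. The appendix lists the integrals that we use.

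\smallskip
\noindent\textbf{Notation.} For functions on $(0,\infty)$ we write $\langle f_1,f_2\rangle=\int_0^\infty f_1f_2\,dx$ and $\wh f(q)=\int_0^\infty e^{-qx}f(x)\,dx$. We set $\beta=\nu+1/2\in(1,2)$ and
\begin{equation}\label{eq:ks}
k_s(x)=\sqrt{\frac2{\pi x}}\,K_s(x),\qquad C_s=\frac{2^{s-1/2}\Gamma(s)}{\sqrt\pi},\qquad\text{so that}\quad k_s(x)=C_sx^{-1/2-s}\bar K_s(x)\ \text{ for }s>0.
\end{equation}

\section{Some functionals of the jumps of a stable process}\label{sec:levy}

In this section we compute the expected weight of the outermost loops when $k$ of them are distinguished. The computation only involves a L\'evy process.

Let $X$ be the centered $\beta$-stable process with $X_0=0$, no negative jumps and jump measure
\[
\Pi(dx)=\frac{t_\emptyset C_\nu}{\pi}\,x^{-1-\beta}\,dx,\qquad\text{where } t_\emptyset=-\cos(\pi\nu).
\]
Let $\tau_\ell$ be the hitting time of $-\ell$. The Laplace exponent of $X$ is $bq^\beta$ with $b=t_\emptyset C_\nu\Gamma(-\beta)/\pi$, so $\E(e^{-\lambda\tau_\ell})=e^{-\ell(\lambda/b)^{1/\beta}}$. Integrating over $\lambda>0$ and using $\Gamma(-\beta)\Gamma(1+\beta)=\pi/t_\emptyset$ gives
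\begin{equation}\label{eq:invtau}
\E(\tau_\ell^{-1})=C_\nu\ell^{-\beta}.
\end{equation}
Let $(\ell_n)_{n\ge1}$ be the jumps of $X$ up to time $\tau_\ell$ in decreasing order. We write $\bE_\ell$ for their expectation under the law reweighted by $\tau_\ell^{-1}/\E(\tau_\ell^{-1})$. This law does not depend on the constant in $\Pi$.

Fix a continuous function $g\colon(0,\infty)\to(0,1)$ with $\int(1-g)\,d\Pi<\infty$. For $k\ge0$ and measurable $f_1,\dots,f_k\colon(0,\infty)\to[0,\infty]$ define
\[
\cE_\ell[f_1,\dots,f_k]=\bE_\ell\Big(\sum_{n_1,\dots,n_k\text{ distinct}}\ \prod_{j=1}^kf_j(\ell_{n_j})\prod_{n\notin\{n_1,\dots,n_k\}}g(\ell_n)\Big).
\]
For $k=0$ we write $\cE_\ell[-]$. Let
\[
\psi_g(q)=\int_0^\infty\big(e^{-qx}g(x)-1+qx\big)\,\Pi(dx).
\]
This function is strictly convex on $[0,\infty)$, analytic for $\Re q>0$, negative at $0$, and tends to infinity. Hence it has a unique zero $q_0>0$, and $\psi_g'>0$ on $[q_0,\infty)$. Its inverse $q_g\colon[0,\infty)\to[q_0,\infty)$ is analytic in a neighborhood of $[0,\infty)$. A change of variables shows that replacing $g$ by $g(r\,\cdot)$ multiplies $q_0$ by $r$.

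\begin{lemma}\label{lem:levy}
For $\ell>0$ and $k\ge1$,
\begin{align}
\cE_\ell[-]&=\frac{\ell^\beta}{C_\nu}\int_{q_0}^\infty e^{-\ell q}\,\psi_g'(q)\,dq,\label{eq:k0}\\
\cE_\ell[f_1,\dots,f_k]&=\frac{\ell^{1+\beta}}{C_\nu}\int G_k(\ell+x_1+\dots+x_k)\prod_{j=1}^kf_j(x_j)\,\Pi(dx_j),\label{eq:kk}
\end{align}
where $G_k(y)=y^{-1}(-\partial_\lambda)^{k-1}e^{-yq_g(\lambda)}|_{\lambda=0}$. Moreover $G_k(y)>0$ for all $y>0$.
\end{lemma}

\begin{proof}
Products over times below run over jump times. We start with the martingale argument of \cite[Lemma 4.2]{HL}. Let $G$ take values in $[0,1]$ with $\int(1-G)\,d\Pi<\infty$, let $\lambda>0$, and let $q$ be the unique positive solution of $\psi_G(q)=\lambda$. By the exponential formula for Poisson point processes, $e^{-qX_t-\lambda t}\prod_{s\le t}G(\Delta X_s)$ is a martingale. It is bounded by $e^{q\ell}$ up to time $\tau_\ell$, so optional stopping gives
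\begin{equation}\label{eq:mart}
\E\Big(e^{-\lambda\tau_\ell}\prod_{s\le\tau_\ell}G(\Delta X_s)\Big)=e^{-\ell q}.
\end{equation}
Take $G=g$, integrate over $\lambda>0$, substitute $\lambda=\psi_g(q)$ and divide by \eqref{eq:invtau}. This gives \eqref{eq:k0}. Differentiating \eqref{eq:mart} in $\lambda$ gives
\begin{equation}\label{eq:pos}
(-\partial_\lambda)^ke^{-yq_g(\lambda)}=\E\Big(\tau_y^k\,e^{-\lambda\tau_y}\prod_{s\le\tau_y}g(\Delta X_s)\Big)>0\qquad(k\ge0).
\end{equation}
This extends to $\lambda=0$ by monotone convergence. In particular $G_k>0$.

By monotone convergence, it suffices to prove \eqref{eq:kk} for bounded $f_j$ with compact support in $(0,\infty)$. For small $\epsilon_j\ge0$ we may then take $G=g+\sum_j\epsilon_jf_j$ in \eqref{eq:mart}. The left side is a convergent power series in $(\epsilon_j)$ with non-negative coefficients. The coefficient of $\epsilon_1\cdots\epsilon_k$ is
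\[
J(\lambda)=\E\Big(e^{-\lambda\tau_\ell}\sum_{n_1,\dots,n_k\text{ distinct}}\ \prod_jf_j(\ell_{n_j})\prod_{n\notin\{n_1,\dots,n_k\}}g(\ell_n)\Big).
\]
Put $F_j(q)=\int e^{-qx}f_j(x)\,\Pi(dx)$, so that $\psi_G=\psi_g+\sum_j\epsilon_jF_j$. The right side of \eqref{eq:mart} is then $e^{-\ell q_g(\lambda')}$, where $\lambda'$ is the solution near $\lambda$ of
\[
\lambda'=\lambda-\sum_j\epsilon_jF_j(q_g(\lambda')).
\]
Lagrange's inversion formula says that $\lambda'=\lambda+\phi(\lambda')$ implies $H(\lambda')=H(\lambda)+\sum_{m\ge1}\frac1{m!}\partial_\lambda^{m-1}(\phi^mH')(\lambda)$ for analytic $H$ and small analytic $\phi$. Only $m=k$ contributes to the coefficient of $\epsilon_1\cdots\epsilon_k$. Writing $y=\ell+x_1+\dots+x_k$, we get
\[
J(\lambda)=(-\partial_\lambda)^{k-1}\Big[\ell q_g'e^{-\ell q_g}\prod_jF_j(q_g)\Big]=\int\frac\ell y\,(-\partial_\lambda)^ke^{-yq_g(\lambda)}\prod_jf_j(x_j)\,\Pi(dx_j).
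\]
By \eqref{eq:pos} the integrand is non-negative, and $\int_0^\infty(-\partial_\lambda)^ke^{-yq_g(\lambda)}\,d\lambda=yG_k(y)$. Integrating $J$ over $\lambda>0$ and dividing by \eqref{eq:invtau} gives \eqref{eq:kk}.
\end{proof}

\section{The gluing operator and its resolvent}\label{sec:operator}

In this section we sum the geometric series of the operator
\begin{equation}\label{eq:T}
Tf(\ell)=\frac1\pi\int_0^\infty\frac{e^{-\ell-x}}{\ell+x}\,f(x)\,dx=\frac1\pi\int_1^\infty e^{-q\ell}\,\wh f(q)\,dq .
\end{equation}
Its kernel is positive and symmetric. By Hilbert's inequality its norm on $L^2(0,\infty)$ is at most $1$. The identities \eqref{eq:A1} and \eqref{eq:A2} give
\begin{equation}\label{eq:eigen}
Tk_s=\frac{k_s}{\cos(\pi s)}\qquad\text{for }|\Re s|<1/2 .
\end{equation}

Let $\cD$ be the space of real $f\in L^2(0,\infty)$ with $\langle|f|,k_0\rangle<\infty$. For real $p$ we have $|k_{ip}|\le k_0$, so the Kontorovich--Lebedev transform $\wt f(p)=\langle f,k_{ip}\rangle$ is defined for $f\in\cD$. Its Parseval identity \cite[Chapter 2]{Yak} reads
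\begin{equation}\label{eq:parseval}
\langle f_1,f_2\rangle=\frac1\pi\int_0^\infty p\sinh(\pi p)\,\wt f_1(p)\wt f_2(p)\,dp .
\end{equation}
By \eqref{eq:eigen} and Fubini's theorem, $T$ maps $\cD$ into itself and $\wt{Tf}(p)=\wt f(p)/\cosh(\pi p)$.

We define a linear map $r\mapsto r^\sharp$ from polynomials in $x$ to even polynomials in $s$ by
\begin{equation}\label{eq:sharp}
(x^j)^\sharp(s)=(-1)^jL_s^{(j)}(1)=\frac1{2^jj!}\prod_{m=0}^{j-1}\big((m+\tfrac12)^2-s^2\big).
\end{equation}
Differentiating \eqref{eq:A2} at $q=1$ gives
\begin{equation}\label{eq:sharpint}
\langle re^{-x},k_s\rangle=\frac\pi{\cos(\pi s)}\,r^\sharp(s)\qquad\text{for }|\Re s|<1/2 .
\end{equation}
In particular $r^\sharp(0)>0$ if $r>0$ on $(0,\infty)$. Finally, for $N\ge1$ and continuous $\phi$ of at most polynomial growth, let
\[
I_N[\phi]=\int_0^\infty\frac{p\tanh(\pi p)}{\cosh^N(\pi p)}\,\phi(p)\,dp .
\]
Laplace's method shows that
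\begin{equation}\label{eq:laplace}
N^{3/2}I_N[\phi]\to(2\pi^3)^{-1/2}\phi(0)\qquad\text{as }N\to\infty .
\end{equation}

\begin{prop}\label{prop:resolvent}
Let $r$ and $r_1$ be polynomials with $r>0$ on $(0,\infty)$. Put $S(x)=r(x)e^{-x}$, and for $t>0$ let $u=\sum_{N\ge0}t^NT^NS$.
\begin{enumerate}
\item[(i)] For $N\ge1$ and $\ell>0$,
\[
T^NS(\ell)=I_N\big[r^\sharp(ip)k_{ip}(\ell)\big],\qquad\frac1\pi\langle r_1e^{-x},T^{N-1}S\rangle=I_N\big[r_1^\sharp(ip)r^\sharp(ip)\big].
\]
\item[(ii)] If $t>1$, then $u(\ell)=\infty$ for every $\ell>0$.
\item[(iii)] Suppose that $t=\cos(\pi a)$ with $a\in[0,1/2)$. Expand $r^\sharp=\sum_{m\ge1}c_me_m$ in the basis $e_m(s)=\prod_{j=1}^{m-1}\frac{(2j-a)^2-s^2}{2j}$. Then for every $\ell>0$,
\[
u(\ell)=\sum_{m\ge1}c_m\,\ell^mk_{m-a}(\ell),\qquad\text{and}\qquad\frac t\pi\langle r_1e^{-x},u\rangle=\cL_a[r_1^\sharp r^\sharp].
\]
\end{enumerate}
\end{prop}

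\begin{proof}
(i) By \eqref{eq:sharpint}, the transform of $T^{N-1}S$ is $\pi r^\sharp(ip)/\cosh^N(\pi p)$, and that of $r_1e^{-x}$ is $\pi r_1^\sharp(ip)/\cosh(\pi p)$. The function $x\mapsto e^{-\ell-x}/(\pi(\ell+x))$ lies in $\cD$, and by \eqref{eq:eigen} its transform is $k_{ip}(\ell)/\cosh(\pi p)$. Both identities now follow from \eqref{eq:parseval}.

(ii) By (i) and \eqref{eq:laplace}, $N^{3/2}T^NS(\ell)$ tends to $(2\pi^3)^{-1/2}r^\sharp(0)k_0(\ell)>0$.

(iii) Assume first that $a>0$. The function $f_m(x)=x^mk_{m-a}(x)$ is $O(x^{a-1/2})$ at $0$ and decays exponentially, so it lies in $\cD$. By \eqref{eq:A3}, $\wt f_m(p)=\pi e_m(ip)/(\cosh(\pi p)-t)$. Hence, for $f=\sum_mc_mf_m$, the transform of $f-tTf$ is $\pi r^\sharp(ip)/\cosh(\pi p)=\wt S(p)$. By \eqref{eq:parseval}, $f=S+tTf$ almost everywhere, and then everywhere by continuity. Since $\|tT\|<1$, this gives $u=f$ almost everywhere. Therefore $u=S+tTu=S+tTf=f$ everywhere.

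For $a=0$, let $a\downarrow0$. The series $u(\ell)$ increases to its value at $t=1$, and each $c_m\ell^mk_{m-a}(\ell)$ is continuous in $a$. So the formula persists.

For the last identity we may assume by linearity that $r_1$ is a monomial. Then monotone convergence and (i) give
\[
\frac t\pi\langle r_1e^{-x},u\rangle=\sum_{N\ge1}t^NI_N\big[r_1^\sharp(ip)r^\sharp(ip)\big]=\int_0^\infty\frac{t\,p\tanh(\pi p)}{\cosh(\pi p)-t}\,r_1^\sharp(ip)r^\sharp(ip)\,dp .
\]
The exchange of sum and integral is valid for all $t\le1$, because $p\tanh(\pi p)/(\cosh(\pi p)-1)$ is bounded and decays exponentially. By \eqref{eq:A4}, the integral equals $\cL_a[r_1^\sharp r^\sharp]$.
\end{proof}

\section{Background on CLE decorated LQG disks}\label{sec:background}

In this section we state the two results on CLE and LQG that we use in addition to \eqref{eq:01}. For $\kappa>4$, the words ``disk'' and ``length'' refer to the generalized disk and its generalized boundary length.

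\begin{prop}\label{prop:lengths}
Let $\kappa\in(8/3,8)$. Draw an independent $\CLE_\kappa$ on the $\gamma$-LQG disk with boundary length $\ell$. The lengths of the outermost loops, in decreasing order, have the law of $(\ell_n)_{n\ge1}$ under $\bE_\ell$. Given these lengths, the surfaces inside the loops are independent $\gamma$-LQG disks with boundary lengths $\ell_n$.
\end{prop}

For $\kappa\ne4$ this results from combining \cite{MSW1,MSW2,BBCK,CCM}; see \cite[Section 4]{ACSW1}, and also the introduction of \cite{CCM}. For $\kappa=4$ it is the main result of Ang and Gwynne \cite{AG}.

Fix $\sigmab$ and $\Lambda>0$. For $B\subseteq A$ write $W^B(\ell)=W^{\sigmab|_B}_{\Lambda,\ell}$, where $\sigmab|_B=(\sigma_C\colon C\subseteq B)$. By \eqref{eq:Phi}, $W^B(\ell)$ is a power series with coefficients in $[0,\infty]$ in the variables $e^{\sigma_C}$ with $\#C\ge2$. Its part of degree $N$ in $e^{\sigma_C}$ is the mass of the event $\{N_C=N\}$ for the loop-decorated surface. For $\#B\ge2$, let $W^B_N(\ell)$ be the mass of $\{N_B=N\}$, so that $W^B=\sum_{N\ge0}W^B_N$.

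\begin{prop}\label{prop:cut}
Define $\cE_\ell$ with $g=W^\emptyset$. Then $W^\emptyset(\ell)=\cE_\ell[-]$ and $W^{\{i\}}(\ell)=\cE_\ell[e^{\sigma_i}W^{\{i\}}]$. For $\#B\ge2$ and $N\ge0$,
\[
W^B_0(\ell)=\sum_{k\ge2}\ \sum_{\{B_1,\dots,B_k\}}\cE_\ell\big[e^{\sigma_{B_1}}W^{B_1},\dots,e^{\sigma_{B_k}}W^{B_k}\big],\qquad W^B_{N+1}(\ell)=\cE_\ell\big[e^{\sigma_B}W^B_N\big].
\]
The inner sum is over unordered partitions of $B$ into $k$ non-empty blocks, and all identities hold in $[0,\infty]$. Moreover, with $\Theta=\sum_{i\in A}(1+\nu-a_i)$ and $\Lambda_1$ the value of $\Lambda$ for which $\xi=1$,
\begin{equation}\label{eq:scaling}
W^{\sigmab}_{\Lambda,\ell}=\xi^{-\Theta}\,W^{\sigmab}_{\Lambda_1,\xi\ell}.
\end{equation}
\end{prop}

For $\kappa\ne4$, the identities come from \cite[Proposition 8.12]{HL}, with the loop lengths described by Proposition \ref{prop:lengths}. They appear in this form in the proof of \cite[Theorem 1.7]{HL}, which covers regular and generalized disks and in which $W^A_N$ is called $g_N$. The scaling relation is \cite[(9.1)]{HL}. We prove the case $\kappa=4$ in Section \ref{sec:critical}.

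The function $g=W^\emptyset$ is continuous with values in $(0,1)$, since the area is a.s.\ positive and finite. It also satisfies $\int(1-g)\,d\Pi<\infty$. Otherwise $\sum_n(1-g(\ell_n))=\infty$ a.s., which contradicts $\cE_\ell[-]=W^\emptyset(\ell)>0$. So Lemma \ref{lem:levy} applies to $g$.

\section{Explicit formula and finiteness of partition functions}\label{sec:proofs}

In this section we prove the main results for all $\kappa\in(8/3,8)$, using \eqref{eq:01} and Proposition \ref{prop:cut}. By \eqref{eq:scaling} we may assume that $\xi=1$ unless stated otherwise. Then $g=W^\emptyset=\bar K_\nu$.

\subsection{The recursion in terms of the gluing operator}

We first identify the kernels $G_k$.

\begin{lemma}\label{lem:string}
We have $q_0=1$, and $q_g(\lambda)$ is the function $q(\lambda)$ in \eqref{eq:V}. Consequently $G_1(y)=e^{-y}/y$. For $k\ge2$ we have $G_k(y)=e^{-y}H_k(y)$, where $H_k$ is a polynomial that is positive on $(0,\infty)$. Applying $\sharp$ in each variable to $H_k(x_0+\dots+x_k)$ gives $V_k(s_0,\dots,s_k)$.
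\end{lemma}

\begin{proof}
By \eqref{eq:k0}, the identity $\cE_\ell[-]=\bar K_\nu(\ell)$, \eqref{eq:ks} and \eqref{eq:A1},
\[
\int_{q_0}^\infty e^{-\ell q}\psi_g'(q)\,dq=k_\nu(\ell)=\int_1^\infty e^{-\ell q}L_\nu(q)\,dq\qquad\text{for all }\ell>0 .
\]
The Laplace transform is injective, $\psi_g'(q_0)>0$ and $L_\nu(1)=1$. Hence $q_0=1$ and $\psi_g'=L_\nu$ on $[1,\infty)$, which proves the first claim. For $k\ge2$, carrying out one derivative in the definition of $G_k$ gives
\[
H_k(y)=(-\partial_\lambda)^{k-2}\big[q'(\lambda)e^{-y(q(\lambda)-1)}\big]\big|_{\lambda=0}.
\]
This is a polynomial in $y$, and it is positive by Lemma \ref{lem:levy}. By \eqref{eq:sharp}, the map $\sharp$ sends the Taylor coefficients of $q\mapsto e^{-x(q-1)}$ at $q=1$ to those of $L_s(q)$. Only finitely many coefficients enter $H_k$, so the last claim follows from \eqref{eq:V}.
\end{proof}

For non-empty $B\subseteq A$ put
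\[
u_B(\ell)=C_\nu\ell^{-1-\beta}W^B(\ell),\qquad\text{so that}\qquad e^{\sigma_B}W^B(x)\,\Pi(dx)=\frac{t_B}\pi\,u_B(x)\,dx .
\]
By \eqref{eq:01} and \eqref{eq:ks}, we have $u_i=w_ik_{a_i}$ with $w_i=W^{\sigma_i}_{0,1}C_\nu/C_{a_i}$. This is the constant $w_i$ of Theorem \ref{thm:formula}. For $\#B\ge2$, Lemmas \ref{lem:levy} and \ref{lem:string} turn Proposition \ref{prop:cut} into
\begin{align}
u_B&=\sum_{N\ge0}t_B^N\,T^NS_B,\qquad S_B(\ell)=r_B(\ell)e^{-\ell},\label{eq:rec1}\\
r_B(\ell)&=\sum_{k\ge2}\ \sum_{\{B_1,\dots,B_k\}}\int H_k(\ell+x_1+\dots+x_k)\prod_{j=1}^k\frac{t_{B_j}}\pi\,u_{B_j}(x_j)e^{-x_j}\,dx_j .\label{eq:rec2}
\end{align}
All terms are non-negative, and the $N$th term of \eqref{eq:rec1} corresponds to $W^B_N$.

The partition into singletons contributes to \eqref{eq:rec2} a polynomial in $\ell$ that is strictly positive on $[0,\infty)$. Such a polynomial has a positive infimum there. Hence, for every $\sigmab$, there is $c>0$ with
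\begin{equation}\label{eq:lower}
S_B(\ell)\ge ce^{-\ell}\qquad\text{for all }\ell>0 .
\end{equation}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
For non-empty $B\subseteq A$ let $w_B=\prod_{i\in B}w_i$. For $\#B\ge2$ let $P_B$ be the sum over nesting trees on $B$, defined like $P_A$. Define linear functionals on even polynomials by
\[
\cM_i[f]=f(a_i),\qquad\cM_B[f]=\cL_{a_B}[fP_B]\quad\text{for }\#B\ge2 .
\]
A nesting tree on $B$ consists of a partition of $B$ into at least two blocks, together with a nesting tree on each block. Therefore
\begin{equation}\label{eq:treerec}
P_B(s)=\sum_{k\ge2}\ \sum_{\{B_1,\dots,B_k\}}(\cM_{B_1}\otimes\dots\otimes\cM_{B_k})\big[V_k(s,\cdot,\dots,\cdot)\big].
\end{equation}
We show by induction on $\#B$ that for every polynomial $r$,
\begin{equation}\label{eq:induction}
\frac{t_B}\pi\langle re^{-x},u_B\rangle=w_B\,\cM_B[r^\sharp],
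\end{equation}
where the integral converges absolutely. For $B=\{i\}$ this is \eqref{eq:sharpint} with $s=a_i$, since $t_i=\cos(\pi a_i)$.

Let $\#B\ge2$ and assume \eqref{eq:induction} for all smaller sets. Expand $H_k(\ell+x_1+\dots+x_k)$ into monomials in \eqref{eq:rec2} and apply \eqref{eq:induction} in each variable $x_j$. This shows that $r_B$ is a polynomial. By Lemma \ref{lem:string} and \eqref{eq:treerec},
\[
r_B^\sharp=w_BP_B .
\]
By \eqref{eq:lower}, $r_B$ is positive. Since $t_B\le1$, Proposition \ref{prop:resolvent}(iii) applies to \eqref{eq:rec1}. Its second identity is \eqref{eq:induction} for $B$, which completes the induction.

For $B=A$, the first identity of Proposition \ref{prop:resolvent}(iii) gives
\[
u_A(\ell)=w_A\sum_{m=1}^{n-1}c_m\,\ell^mk_{m-a_A}(\ell),
\]
with $c_m$ as in \eqref{eq:newton}. When $\xi=1$ we have $Z^{\sigmab}_{\Lambda,\ell}=C_\nu^{-1}\ell^{1/2}u_A(\ell)$, and $C_\nu^{-1}\sqrt{2/\pi}=2^{1-\nu}/\Gamma(\nu)$. This proves \eqref{eq:main} for $\xi=1$, and \eqref{eq:scaling} gives the general case.

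The leading coefficients of the basis polynomials in \eqref{eq:newton} are rational constants, so the $c_m$ are polynomials as claimed. Only the partition of $A$ into singletons contributes to the coefficient of $s^{2(n-2)}$ in $P_A$. By \eqref{eq:V} and \eqref{eq:sharp} this coefficient is $(-1/2)^{n-2}/(n-2)!$, which means that $c_{n-1}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
The proof above shows that the condition is sufficient.

Suppose that $\Lambda>0$, and that $t_B>1$ for some $B$ with $\#B\ge2$. By \eqref{eq:rec1}, \eqref{eq:lower} and Proposition \ref{prop:resolvent}(ii), $u_B\equiv\infty$. If $B\ne A$, consider in \eqref{eq:rec2} the partition of $A$ into $B$ and singletons. It shows that $r_A\equiv\infty$. In both cases $u_A\equiv\infty$.

It remains to treat $\Lambda=0$. For $\kappa\ne4$ this is \cite[Theorem 1.11(ii)]{HL}, and the following argument covers all $\kappa$. The weight is non-increasing in $\Lambda$, so we may assume that $t_B\le1$ for all $B$. By \eqref{eq:lower} and Proposition \ref{prop:resolvent}(iii) with $r=1$,
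\[
u_A(x)\ge c\,xk_{1-a_A}(x)\ge c'x^{a_A-1/2}\qquad\text{for }x\le1 .
\]
By \eqref{eq:scaling}, for fixed $\ell$ and small $\Lambda>0$ it follows that $W^{\sigmab}_{\Lambda,\ell}\ge c''\xi^{1+\nu+a_A-\Theta}$. With $n=\#A$, the exponent equals
\[
a_A+\sum_{i\in A}a_i-(n-1)(1+\nu)<\frac{n+1}2-\frac{3(n-1)}2\le0 .
\]
Letting $\Lambda\downarrow0$ gives $W^{\sigmab}_{0,\ell}=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tail}]
The probability is proportional to the part of $u_A(\ell)$ of degree $N$ in $t_B$. If $B=A$, this part is $t_A^NT^NS_A(\ell)$, and the claim follows from Proposition \ref{prop:resolvent}(i) and \eqref{eq:laplace}.

Now let $B\subsetneq A$. A partition has at most one block containing $B$, and the functions $u_C$ with $C\not\supseteq B$ do not depend on $\sigma_B$. Induction over the sets between $B$ and $A$ in \eqref{eq:rec1} and \eqref{eq:rec2} therefore gives
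\[
u_A(\ell)=u^0(\ell)+\frac{t_B}\pi\langle r^\ell e^{-x},u_B\rangle ,
\]
where $u^0(\ell)$ and the function $r^\ell$ do not depend on $\sigma_B$. The variable of $u_B$ enters only through the polynomials $H_k$, so $r^\ell$ is a polynomial. It is positive on $(0,\infty)$ because all kernels are positive. By Proposition \ref{prop:resolvent}(i), the part of degree $N\ge1$ equals $t_B^NI_N[(r^\ell)^\sharp(ip)\,r_B^\sharp(ip)]$. Both polynomials are positive at $p=0$, so \eqref{eq:laplace} gives the claim.
\end{proof}

\section{The critical case}\label{sec:critical}

In this section $\kappa=4$, so that $\nu=1$, $\beta=3/2$, $\sigma_c=0$ and $\Pi(dx)=\pi^{-1}C_1x^{-5/2}dx$. We prove Proposition \ref{prop:cut} and Theorem \ref{thm:critical}, without using Section \ref{sec:proofs}. For $\kappa\ne4$, the formulas \eqref{eq:01} rely on the FZZ formula \cite{ARS}. Here we derive them from the loop lengths.

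Besides Proposition \ref{prop:lengths}, we use three standard facts. First, the critical disk has a.s.\ positive and finite area \cite{AHPS}. Second, adding $\log r$ to the field multiplies lengths by $r$, areas by $r^2$ and $\mu_h^\alpha$ by $r^\alpha$. Third, the measure $R(z,D)^{\rho_i}\mu_h^{\alpha_i}(dz)$ does not depend on the embedding $(D,h)$; see \cite[Section 6]{HL}. We also use the formula of \cite{SSW} for the outermost loop $\eta$ around a point $z$, which reads
\begin{equation}\label{eq:ssw}
\E\big(e^{\sigma_i}R(z,\eta^o)^{\rho_i}\big)=R(z,\D)^{\rho_i}.
\end{equation}

\subsection{Cutting along the outermost loops}

\begin{proof}[Proof of Proposition \ref{prop:cut} for $\kappa=4$]
Insert \eqref{eq:Phi} into \eqref{eq:W}, with a CLE that is independent of $h$. A fixed point is a.s.\ inside an outermost loop. By Fubini's theorem, the interiors of the outermost loops a.s.\ carry the full mass of $\mu_h$ and of each $\mu_h^{\alpha_i}$. Split the integral over $\z$ according to the outermost loop that contains each point. Each term is then a product over the outermost loops, and each factor depends only on the loop-decorated surface inside that loop.

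Given the lengths, these factors are independent, by Proposition \ref{prop:lengths} and the Markov property of the nested CLE. A loop of length $\ell_n$ that contains exactly the points indexed by $C$ contributes $e^{\sigma_C}W^C(\ell_n)$ in conditional expectation. (For $\#C=1$ this uses \eqref{eq:ssw}.) Finally, $N_B=0$ exactly when the points of $B$ are not all in the same outermost loop, and otherwise $N_B$ is one more than the count inside that loop. This proves the four identities. The relation \eqref{eq:scaling} follows by adding a constant to the field, whatever the value of $c_*$.
\end{proof}

\subsection{Finiteness of the one-point function}

Fix $a=a_i\in(0,1/2)$. Write $\alpha=2-a$ and $\rho=\rho_i$, and note that $e^{\sigma_i}=\cos(\pi a)$. For a surface $\mathcal S=(D,h)$ put $M(\mathcal S)=\int_DR(z,D)^\rho\mu_h^\alpha(dz)$. Let $M$ be this functional for the disk of boundary length $1$. Then $M>0$ a.s., and $W^{\sigma_i}_{0,1}=\E(M)$ by \eqref{eq:ssw}.

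\begin{lemma}\label{lem:moment}
We have $\E(M)<\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1: $M<\infty$ a.s.} Let $(\eta_n)$ be the outermost loops and $K\subseteq\D$ compact. By \eqref{eq:ssw}, the conditional expectation given $h$ of $\sum_n\int_{K\cap\eta_n^o}R(z,\eta_n^o)^\rho\mu_h^\alpha(dz)$ is a multiple of $\int_KR(z,\D)^\rho\mu_h^\alpha(dz)$, which is finite. Every $\CLE_4$ loop lies in a compact subset of $\D$. Hence the functional is a.s.\ finite for the surface inside each outermost loop. Given its length, the surface inside the longest one is a critical disk, so $M<\infty$ a.s.

\emph{Step 2: an additive martingale.} Let $v$ range over the loops of the $j$th generation, with lengths $\ell_v$ and enclosed surfaces $\mathcal S_v$. Put $\omega_v=\cos^j(\pi a)\,\ell_v^\alpha$ and $Y_j=\sum_v\omega_v$. By Proposition \ref{prop:lengths}, the $\omega_v$ form a multiplicative cascade. Let $\Sigma=\sum_n\ell_n^\alpha$, which is a.s.\ finite since $\alpha>\beta$. Apply \eqref{eq:kk} with $k=1$, $g(x)=e^{-sx^\alpha}$ and $f_1(x)=x^\theta g(x)$. For this $g$ we have $q_0=cs^{1/\alpha}$ by scaling, so
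\begin{equation}\label{eq:Sigma}
\bE_1\Big(e^{-s\Sigma}\sum_n\ell_n^\theta\Big)=\frac1\pi\int_0^\infty\frac{x^{\theta-5/2}}{1+x}\,e^{-sx^\alpha-c(1+x)s^{1/\alpha}}\,dx .
\end{equation}
Letting $s\downarrow0$ gives $\bE_1(\sum_n\ell_n^\theta)=1/\cos(\pi(2-\theta))$ for $\theta\in(3/2,5/2)$; compare \cite[Theorem 1]{CCM}. Thus $(Y_j)$ is a martingale with mean $1$. For $p=2/\alpha\in(1,2)$,
\begin{equation}\label{eq:pth}
\E\Big(\sum_v\omega_v^p\Big)=\cos^{pj}(\pi a)\to0\qquad\text{as }j\to\infty .
\end{equation}
By convexity in the exponent, the first generation satisfies $\E(\sum_v\omega_v\log\omega_v)\in(-\infty,0)$.

Next take $\theta=\alpha$ in \eqref{eq:Sigma} and use $1-e^{-y}\le y^{1/4}$. Since $3/2<\alpha<2$, we get $\bE_1(\Sigma(1-e^{-s\Sigma}))=O(s^{1/(4\alpha)})$ for $s\le1$. Integrating against $ds/s$ gives $\E(Y_1\log^+Y_1)<\infty$. Biggins' theorem \cite{Big,Lyo} states that under these two conditions the limit $Y_\infty$ of the martingale has mean $1$. In particular $\P(Y_\infty>0)>0$.

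\emph{Step 3: comparison.} Let $M_j=\cos^j(\pi a)\sum_vM(\mathcal S_v)$. Iterating \eqref{eq:ssw} gives $\E(M_j\mid h)=M$. Hence
\[
\P(M_j>x)\le\E\big(1\wedge(M/x)\big)\qquad\text{for all $j$ and $x>0$.}
\]
On the other hand $M_j=\sum_v\omega_vM^v$, where given the lengths the $M^v$ are independent copies of $M$. By \eqref{eq:pth}, $\sum_v\omega_v^2\to0$ in probability. For fixed $b>0$, Chebyshev's inequality given the lengths then shows that
\[
\sum_v\omega_v(M^v\wedge b)\to\E(M\wedge b)\,Y_\infty\qquad\text{in probability.}
\]
The left side is at most $M_j$, so $\P(\E(M\wedge b)Y_\infty>x)\le\E(1\wedge(M/x))$. Suppose that $\E(M)=\infty$. Letting $b\to\infty$ and then $x\to\infty$, and using Step 1, we get $\P(Y_\infty>0)=0$. This contradicts Step 2.
\end{proof}

\subsection{The zero-point and one-point functions}

For $a\in[0,1/2)$, let $U_j=\ell\,\chi_1\cdots\chi_j$, where the $\chi_j$ are independent with density $\frac{\cos(\pi a)}\pi\frac{y^{-1/2-a}}{1+y}$ on $(0,\infty)$. Let $f(x)=x^{-1/2-a}\phi(x)$ with $\phi$ bounded. Substituting $x=\ell y$ in \eqref{eq:T} and iterating gives
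\begin{equation}\label{eq:walk}
(\cos(\pi a)T)^Nf(\ell)=\ell^{-1/2-a}\,\E\Big(\phi(U_N)\prod_{j=1}^Ne^{-U_{j-1}-U_j}\Big).
\end{equation}
If $a=0$, then $\log\chi_1$ is symmetric, so $\limsup_jU_j=\infty$ a.s. If $a>0$, then $\E(\chi_1^a)=\cos(\pi a)<1$, so $U_j\to0$ a.s. By dominated convergence, \eqref{eq:walk} tends to $0$ as $N\to\infty$ if $a=0$, and also if $a>0$ and $\phi(0+)=0$.

\begin{proof}[Proof of Theorem \ref{thm:critical}]
For $\Lambda=0$ the formulas follow from scaling and Lemma \ref{lem:moment}. Let $\Lambda>0$ and $g=W^\emptyset$. Since $g(\ell)$ depends only on $\sqrt\Lambda\,\ell$, the zero of $\psi_g$ is $q_0=c_*\sqrt\Lambda$ for a constant $c_*>0$. This defines $c_*$. By scaling we may assume that $\xi=q_0=1$.

Put $v(x)=C_1x^{-1/2}g(x)$, so that $\psi_g''=\wh v/\pi$. From $g(\ell)=\cE_\ell[-]$, \eqref{eq:k0} and an integration by parts,
\[
v(\ell)=\ell\int_1^\infty e^{-\ell q}\psi_g'(q)\,dq=\psi_g'(1)e^{-\ell}+Tv(\ell).
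\]
By \eqref{eq:walk} with $a=0$, we have $T^Nv\to0$ pointwise. Iterating the equation and using Proposition \ref{prop:resolvent}(iii) with $r=1$ and $a=0$, we find $v(\ell)=\psi_g'(1)\,\ell k_1(\ell)$. So $g$ is a multiple of $\bar K_1$, and $g(0+)=1$ gives $g=\bar K_1$. (This area law can also be read off from the critical mating of trees in \cite{AHPS}.)

Now let $a=a_i$ and $u(\ell)=C_1\ell^{-5/2}W^{\{i\}}(\ell)$. Proposition \ref{prop:cut} and \eqref{eq:kk} with $k=1$ give $u=\cos(\pi a)Tu$. By scaling,
\[
\ell^{1/2+a}u(\ell)=C_1\,\E\big(e^{-\Lambda\ell^2\mu_h(\D)}M\big),
\]
where $h$ has boundary length $1$. By Lemma \ref{lem:moment}, this is bounded and tends to $C_1\E(M)$ as $\ell\downarrow0$. Let $w=C_1\E(M)/C_a$ and $f=u-wk_a$. By \eqref{eq:eigen}, $f=\cos(\pi a)Tf$. By \eqref{eq:ks}, the function $x^{1/2+a}f(x)$ is bounded and tends to $0$ at $0$. Hence \eqref{eq:walk} gives $f=0$. This says that $W^{\{i\}}(\ell)=\E(M)\,\ell^{2-a}\bar K_a(\ell)$, which is the second formula in \eqref{eq:01}.
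\end{proof}

\appendix

\section{Integral computations}

This appendix collects the four identities used above. The first two are \cite[7.141.5]{GR} and \cite[6.621.3]{GR}, the latter after a Pfaff transformation:
\begin{align}
\int_1^\infty e^{-qx}L_s(q)\,dq&=k_s(x)&&(x>0,\ s\in\mathbb C),\label{eq:A1}\\
\int_0^\infty e^{-qx}k_s(x)\,dx&=\frac\pi{\cos(\pi s)}\,L_s(q)&&(q>0,\ |\Re s|<1/2).\label{eq:A2}
\end{align}

\begin{lemma}
Let $p\ge0$, $m\in\N$ and $j\in\N_0$. For $a\in(0,1/2)$,
\begin{equation}\label{eq:A3}
\int_0^\infty x^mk_{m-a}(x)k_{ip}(x)\,dx=\frac\pi{\cosh(\pi p)-\cos(\pi a)}\prod_{l=1}^{m-1}\frac{(2l-a)^2+p^2}{2l}.
\end{equation}
For $a\in[0,1/2)$,
\begin{equation}\label{eq:A4}
\int_0^\infty(ip)^{2j}\,\frac{\cos(\pi a)\,p\tanh(\pi p)}{\cosh(\pi p)-\cos(\pi a)}\,dp=\cL_a[s^{2j}].
\end{equation}
\end{lemma}

\begin{proof}
By \cite[6.576.4]{GR}, for $r>|\Re b|+|\Re c|$,
\[
\int_0^\infty x^{r-1}K_b(x)K_c(x)\,dx=\frac{2^{r-3}}{\Gamma(r)}\prod_{\pm,\pm}\Gamma\Big(\frac{r\pm b\pm c}2\Big).
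\]
With $z=(a+ip)/2$, the left side of \eqref{eq:A3} therefore equals $\frac{2^{m-2}}{\pi(m-1)!}|\Gamma(z)\Gamma(m-z)|^2$. Now use $\Gamma(m-z)=\Gamma(1-z)\prod_{l=1}^{m-1}(l-z)$, Euler's reflection formula, and $2|\sin(\pi z)|^2=\cosh(\pi p)-\cos(\pi a)$. This gives \eqref{eq:A3}.

For \eqref{eq:A4}, expand for $y>0$
\[
\frac{\cos(\pi a)\tanh y}{\cosh y-\cos(\pi a)}=\frac{\sinh y}{\cosh y-\cos(\pi a)}-\frac{\sinh y}{\cosh y}=2\sum_{N\ge1}e^{-Ny}\big(\cos(N\pi a)-\cos(N\pi/2)\big).
\]
The resulting series can be integrated term by term, since it converges absolutely. The integral equals
\[
2(-1)^j(2j+1)!\sum_{N\ge1}\frac{\cos(N\pi a)-\cos(N\pi/2)}{(N\pi)^{2j+2}} .
\]
Comparing with the Fourier series $\mathrm B_{2j+2}(x)=2(-1)^j(2j+2)!\sum_{N\ge1}\cos(2\pi Nx)/(2\pi N)^{2j+2}$ on $[0,1]$ gives \eqref{eq:La}.
\end{proof}

\end{document}
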